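# Unlimited Sampling with Outliers: Error Correction at the Nyquist Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulo sampling removes the dynamic range limit of an analog-to-digital converter, but folding hardware also produces wrong samples, and its folding levels are rarely known exactly. Existing guarantees for these situations need a sampling rate that grows with the number of folds, or a signal that eventually stops folding. We show that neither is necessary. We consider bounded bandlimited signals of arbitrary amplitude, a folding residue with finitely many unknown values, and a fraction $\rho$ of arbitrarily corrupted samples. On a two-gap clock of rate $D$, which can be as close to uniform as desired, the signal is determined up to a constant if $(1-2\rho)D$ exceeds the Nyquist rate. Recovery fails below this threshold, even without folding. For reflecting folders the sharp threshold is twice as large. For uniform modulo sampling, five times the Nyquist rate suffices, and five cannot be replaced by a number below four. The proofs rest on a rigidity theorem that extends Szegő's theorem on finite-valued sequences to sampling subsets of a lattice or a quasicrystal. We also obtain stability to small noise and error-correcting bandpass sampling theorems.

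**Index Terms:** Analog-to-digital conversion, bandpass sampling, error correction, modulo, Shannon sampling theory.

## I. Introduction

An analog-to-digital converter (ADC) clips any input that exceeds its range. The **Unlimited Sensing Framework** (USF) of Bhandari, Krahmer and Raskar [2] avoids this loss in two stages.

- **Encoding.** The input is folded into the range of the ADC before it is sampled.
- **Decoding.** The redundancy of the samples is used to undo the folding.

The central promise of the USF is that the sampling rate does not depend on the amplitude of the input. This has been proved for exact folding with known levels. Real devices have imprecise levels, folding transients and reset spikes [8]–[10].

**Related Work on Unlimited Sampling.** Finite-energy signals are determined by their modulo samples at every rate above Nyquist [3], [4]. Romero and Shafkulovska [5] extended this to irregular sampling, and showed that recovery is stable under an energy bound and unstable without any bound. These arguments use the decay of the signal, which makes all but finitely many samples unfolded. Methods based on finite differences need no decay. They require an oversampling factor of $2\pi e$ [2], later reduced to $\pi$ [6], and they assume that every sample is nearly correct. Shtendel, Florescu and Bhandari [1] carried this approach to undersampled bandpass signals and to several folding architectures. A multiband extension appears in [7].

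Unknown levels and outliers are handled by the Fourier–Prony method [8], [10], and transients by thresholding [9]. Their sampling conditions grow with the number of folds, so independence of the amplitude is lost.

**Motivation for an Error-Correcting Theory.** Without folding, samples at rate $D$ correct a fraction $\rho$ of errors when $(1-2\rho)D$ exceeds the Nyquist rate. This is the analogue of the Singleton bound in coding theory. It suggests three questions about signals that keep folding forever.

- Q1) Can a positive fraction of errors be corrected at a rate independent of the amplitude?
- Q2) What is the smallest such rate?
- Q3) Does the answer depend on the folding architecture, or on knowing it?

*Existing Results on Finite-Valued Samples.* If two signals explain the same record, their difference takes finitely many values on the samples that both regard as correct. If this set is a whole lattice above the Nyquist rate, the difference is periodic by the theorem of Szegő and Helson [11]; see also [12]. If the only value is zero, Beurling's sampling theorem applies [14]. We need a statement that contains both. The closest result known to us is a Pólya–Carlson criterion that allows an exceptional set of density zero [13].

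**Contributions.** Let $\nu$ be the Nyquist rate.

1. We prove that a bounded function with compact spectrum is periodic if it takes finitely many values on a stable sampling subset of a lattice or a quasicrystal (Theorem 1).
2. We prove that, on an aperiodic clock, a nonconstant real bandlimited function meets a finite set of values with density at most $\nu$. This is the classical bound for the density of its zeros (Theorem 2).
3. We answer Q1–Q3 as summarized below (Theorem 3), and extend the results to small noise and to bandpass signals.

| Architecture | Clock | Sufficient condition | Optimality |
|---|---|---|---|
| Finitely many unknown levels | Two-gap | $(1-2\rho)D>\nu$ | Sharp |
| Reflecting | Two-gap | $(1-2\rho)D>2\nu$ | Sharp |
| Ideal modulo | Uniform | $(1-2\rho)D>5\nu$ | False for any constant below $4$ |

These are identifiability and stability results. We do not give an efficient decoder.

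Limits of translates go back to Beurling [14] and were used for Szegő-type theorems in [19]. The Galois argument of Lemma 6 is adapted from Beukers and Smyth [16]. The classical facts (F1)–(F3) are stated in the Appendix.

## II. Signal Folding Architectures

### A. Signals and Clocks

For compact $S\subset\mathbb R$, let $\mathcal B_S$ be the space of bounded continuous functions with spectrum in $S$, with the supremum norm $\|\cdot\|$. Write $\mathcal B_\Omega=\mathcal B_{[-\Omega,\Omega]}$ and $\nu=\Omega/\pi$. The upper density of a locally finite set $E$ is
$$\overline d(E)=\limsup_{L\to\infty}\frac{\#(E\cap[-L,L])}{2L}.$$
A set is *$r$-separated* if its distinct points are at least $r$ apart.

**Definition 1 (Clock).** A set $\Gamma\subset\mathbb R$, with difference set $\Delta=\Gamma-\Gamma$, is a *clock* if it has bounded gaps in both directions and $\Delta-\Delta$ is separated. It has *rate* $D$ if $\#(\Gamma\cap[-L,L])/2L\to D$. It is *aperiodic* if, for each nonzero $\tau\in\Delta$, only finitely many multiples of $\tau$ lie in $\Delta$.

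Clocks are the Meyer sets of quasicrystal theory [17]. They include uniform and multicoset grids. A subset of a clock with bounded gaps is a clock, and it inherits aperiodicity.

Our aperiodic example is the *two-gap clock*
$$t_k=ak+b\lfloor k\theta\rfloor,\qquad k\in\mathbb Z,\tag{1}$$
where $a,b>0$, $0<\theta<1$, and both $a/b$ and $\theta$ are irrational. Its gaps are $a$ and $a+b$, and its rate is $1/(a+b\theta)$.

To check the definition, note that elements of $\Delta$ have the form $ak+bl$ with $|l-k\theta|<1$. Differences of elements of $\Delta-\Delta$ have this form with $|l-k\theta|<4$. Only finitely many such numbers lie in a bounded interval, so $\Delta-\Delta$ is separated. If $\tau=ak+bl\ne0$ and $j\tau\in\Delta$, uniqueness of the representation gives $|j|\,|l-k\theta|<1$, which bounds $j$.

### B. Ideal, Generalized and Non-Ideal Folding

**Definition 2 (Corrupted Record).** Let $\Gamma$ have rate $D$ and let $g$ be a real signal. A sequence $y:\Gamma\to\mathbb R$ is a *$\rho$-corrupted folded record* of $g$ if there are a finite set $\mathcal R$ and a set $E\subset\Gamma$ with $\overline d(E)\le\rho D$ such that
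$$g(t)-y(t)\in\mathcal R,\qquad t\in\Gamma\setminus E.\tag{2}$$
It is a *modulo record* if $\mathcal R\subset2\lambda\mathbb Z$ for a given $\lambda>0$.

The decoder knows neither $\mathcal R$ nor $E$, and both may depend on $g$. The definition covers the architectures of [1].

- The ideal modulo map $\mathscr M_\lambda(g)=g-2\lambda\lfloor g/2\lambda+1/2\rfloor$ gives a modulo record, because $g$ is bounded.
- Folding with hysteresis $h$ has levels in $(2\lambda-h)\mathbb Z$. Samples taken during transients are placed in $E$.
- Non-ideal folding has arbitrary real levels. It is covered whenever finitely many levels occur, as in the periodic setting of [1], [8].

### C. Reflecting Folding

A reflecting folder outputs the triangle wave $|\mathscr M_\lambda(g)|$. We call $y$ a *$\rho$-corrupted reflected record* of $g$ if (2) is weakened to the requirement that $g(t)-y(t)$ or $g(t)+y(t)$ lie in $\mathcal R$. The sign may change arbitrarily from sample to sample.

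## III. Towards Error Correction via Rigidity

We study the set of *hits* $\{t\in\Gamma:f(t)\in F\}$ of a function $f\in\mathcal B_S$, where $F$ is finite. The idea is to compare two translates that are close on a long interval. Their difference vanishes at most hits in that interval. It is therefore exponentially small on a slightly longer interval, where it must again vanish at most hits, and so on.

Throughout this section, $\Gamma$ is a clock that meets every closed interval of length $G$, and $\Delta-\Delta$ is $r$-separated. Then $\Gamma$ is also $r$-separated. We put $A=\|f\|$. Let $\varepsilon_F$ be the smallest distance between distinct points of $F$, with $\varepsilon_F=1$ if $F$ is a single point.

A set $E$ is *$\eta$-sparse* if $\#(E\cap[-L,L])\le\eta L$ for all $L\ge G$. A set $\Sigma$ *samples $S$ with margin* $\delta>0$ and constant $C$ if
$$\|u\|\le C\sup_{\Sigma}|u|\qquad\text{for all }u\in\mathcal B_{S+[-2\delta,2\delta]}.\tag{3}$$

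### A. Propagation of Zeros

**Lemma 1.** *For $\delta,r>0$ there is $\eta=\eta(\delta,r)>0$ with the following property. Given $S,C,A,G$ and $\varepsilon>0$, there is $L_0$ such that $h\equiv0$ whenever*

- *$\Sigma$ is $r$-separated and satisfies (3), and $E$ is $\eta$-sparse;*
- *$h\in\mathcal B_S$, $\|h\|\le2A$, and $|h|<\varepsilon$ on $[-L_0,L_0]$;*
- *at each $t\in\Sigma\setminus E$, either $h(t)=0$ or $|h(t)|\ge\varepsilon$.*

*Proof.* Let $S\subset[-\Omega,\Omega]$. For $R>0$ put $Z=\{t\in\Sigma\cap[-R,R]:h(t)\neq0\}$ and $m=\#Z$. We first show that every $x\in Z$ satisfies
$$|h(x)|\le C_1K^m e^{-\delta\sqrt{R^2-x^2}},\tag{4}$$
where $K=e^2(1+2/(\delta r))$ and $C_1=4AC(\Omega+2\delta)/\delta$.

With $c=\delta/m$, define
$$\varphi(z)=(z-x)\prod_{p\in Z\setminus\{x\}}\frac{z-p}{x-p}\cdot\left(\frac{\sin c(z-x)}{c(z-x)}\right)^{m}\cosh\!\big(\delta\sqrt{R^2-z^2}\big).$$
The last factor is the classical Dolph–Chebyshev window. It is entire of type $\delta$, and has modulus at most $1$ at real points outside $[-R,R]$.

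Pair each linear factor with one sinc factor. On $\mathbb R$, the pair containing $z-x$ is bounded by $1/c$, and the pair belonging to $p$ is bounded by $1+1/(c|x-p|)$. Hence $\varphi\in\mathcal B_{2\delta}$ by (F1). The $k$-th nearest point $p$ is at distance at least $kr/2$ from $x$. So, for real $|t|\ge R$,
$$|\varphi(t)|\le\frac m\delta\prod_{k=1}^{m}\frac mk\Big(1+\frac2{\delta r}\Big)\le\frac{K^m}{\delta}.$$
The product $h\varphi$ vanishes on $\Sigma\cap[-R,R]$, so (3) gives $\|h\varphi\|\le2ACK^m/\delta$. Since $(h\varphi)'(x)=h(x)\cosh(\delta\sqrt{R^2-x^2})$, Bernstein's inequality yields (4).

Now choose $\eta\in(0,1]$ so that
$$2\eta(1+1/r)\log K\le\delta\sqrt\eta,\tag{5}$$
and take $L_0\ge G$. Suppose that $h(x)\ne0$ for some $x\in\Sigma\setminus E$, and choose $x$ with $L=|x|$ minimal. Then $|h(x)|\ge\varepsilon$, so $L>L_0$.

Take $R=(1+\eta)L$. Every point of $Z$ lies in $E$ or satisfies $L\le|t|\le R$. Thus $m\le2\eta(1+1/r)L+2$. Also $\sqrt{R^2-L^2}\ge\sqrt{2\eta}\,L$. By (4) and (5),
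$$|h(x)|\le C_1K^2e^{-(\sqrt2-1)\delta\sqrt\eta\,L}.$$
This is less than $\varepsilon$ if $L_0$ is large, a contradiction.

Hence $h=0$ on $\Sigma\setminus E$, and $m\le\eta R$ for every $R\ge G$. By (5), $\eta\log K<\delta$. Letting $R\to\infty$ in (4) shows that $h=0$ on all of $\Sigma$. Then $h\equiv0$ by (3). ∎

The next lemma finds points around which a set of small density is sparse at every scale.

**Lemma 2.** *Let $\overline d(E)<\eta/50$, and let $\Gamma'$ meet every closed interval of length $G$. Then $E-\gamma$ is $\eta$-sparse for infinitely many $\gamma\in\Gamma'$.*

*Proof.* Call $t$ bad if $\#(E\cap[t-L,t+L])>\eta L/2$ for some $L>0$. Let $R$ be so large that $\#(E\cap[-L,L])\le\eta L/25$ for all $L\ge R$. For a bad $t\in[-R,R]$, the witnessing $L$ is less than $R$. By the Vitali covering lemma, the bad points of $[-R,R]$ have measure at most
$$\frac{12}{\eta}\,\#(E\cap[-2R,2R])<R.$$
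So the points that are not bad form an unbounded set. If $t$ is such a point and $\gamma\in\Gamma'$ is within $G$ of it, then $\#(E\cap[\gamma-L,\gamma+L])\le\eta(L+G)/2\le\eta L$ for $L\ge G$. ∎

### B. Limits of Translates

Let $X$ be the closure of the set of pairs
$$x_t=(f(\cdot+t),\ \Gamma-t),\qquad t\in\mathbb R.$$
Functions converge locally uniformly in $\mathbb C$, and sets converge locally, point by point. The space $X$ is compact and metrizable, and translations act continuously on it.

If $x=(g,\Gamma')\in X$, then $g\in\mathcal B_S$ and $\|g\|\le A$. Moreover, $\Gamma'$ meets every closed interval of length $G$, and $\Gamma'-\Gamma'\subset\Delta$. With the finite set $J=(\Delta-\Delta)\cap[-G,G]$, we have
$$\Gamma'+\Delta\subset\Gamma'+J.\tag{6}$$
Indeed, for $\gamma\in\Gamma'$ and $\tau\in\Delta$, choose $\gamma'\in\Gamma'$ within $G$ of $\gamma+\tau$. Then $\gamma+\tau-\gamma'\in J$.

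Define the hits and the *near misses* of $x$ by
$$\Lambda(x)=\{t\in\Gamma':g(t)\in F\},\qquad\mathcal N_\varepsilon(x)=\{t\in\Gamma'+J:0<\operatorname{dist}(g(t),F)<\varepsilon\}.$$
For a positive integer $M$, let $b_M(x,s)$ be the upper density of the integers $k$ with $\#(\Lambda(x)\cap[kM,(k+1)M))<sM$. We call $x$ *regular* if

- (R1) the limit $d(x)=\lim_{M\to\infty}\#(\Lambda(x)\cap[0,M])/M$ exists;
- (R2) $\overline d(\mathcal N_\varepsilon(x))\to0$ as $\varepsilon\to0$;
- (R3) $\liminf_{M\to\infty}b_M(x,s)=0$ for every rational $s<d(x)$.

**Lemma 3.** *For every translation-invariant probability measure $\mu$ on $X$, almost every point is regular.*

*Proof.* The counting functions below are bounded and Borel. Birkhoff's theorem gives (R1). It also gives
$$\int\overline d(\mathcal N_\varepsilon(x))\,d\mu=\int\#(\mathcal N_\varepsilon(x)\cap[0,1))\,d\mu.$$
The right integrand decreases to zero with $\varepsilon$, because $(\Gamma'+J)\cap[0,1)$ is finite. The left integrand is monotone in $\varepsilon$, so (R2) follows.

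For (R3), apply Birkhoff's theorem to translation by $M$ on the invariant set $Y=\{d>s\}$:
$$\int_Yb_M(x,s)\,d\mu=\mu\{x\in Y:\#(\Lambda(x)\cap[0,M))<sM\}.$$
This tends to zero by (R1). Fatou's lemma completes the proof. ∎

**Lemma 4.** *Let $x=(g,\Gamma')\in X$ and $0<\varepsilon\le\varepsilon_F$. Let $u,g\in\mathcal B_{S'}$ with $\|u\|\le A$. Let $\Sigma$ be $r$-separated and sample $S'$ with margin $\delta$, and take $\eta,L_0$ from Lemma 1. Suppose that*

- *outside an $\eta/2$-sparse set, every $t\in\Sigma$ satisfies $t\in\Delta$ and $u(t)\in F$;*
- *$\gamma\in\Gamma'$, and $\mathcal N_\varepsilon(x)-\gamma$ is $\eta/2$-sparse;*
- *$|u-g(\cdot+\gamma)|<\varepsilon$ on $[-L_0,L_0]$.*

*Then $u=g(\cdot+\gamma)$.*

*Proof.* Let $E$ be the union of the two sparse sets, and put $h=u-g(\cdot+\gamma)$. For $t\in\Sigma\setminus E$, the point $t+\gamma$ lies in $\Gamma'+J$ by (6), and it is not a near miss. So $g(t+\gamma)$ is in $F$ or at distance at least $\varepsilon$ from $F$. As $u(t)\in F$, either $h(t)=0$ or $|h(t)|\ge\varepsilon$. Lemma 1 applies. ∎

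We record two observations.

- (O1) By compactness, any infinite set of reals contains $\gamma_1\ne\gamma_2$ with $|g(\cdot+\gamma_1)-g(\cdot+\gamma_2)|<\varepsilon/2$ on $[-L_0,L_0]$.
- (O2) If $\Gamma$ is aperiodic and $g$ is nonconstant with a nonzero period $\tau\in\Delta$, then $\Lambda(x)$ is finite. Indeed, the real solutions of $g(t)\in F$ form finitely many progressions with difference $\tau$, and each contains finitely many points of $\Gamma'$.

### C. Finite-Valued Samples on a Sampling Set

**Theorem 1 (Rigidity).** *Let $\Gamma$ be a clock that samples a compact set $S$ with some margin. If $f\in\mathcal B_S$ takes finitely many values on $\Gamma$, then $f$ has a nonzero period in $\Gamma-\Gamma$. If $\Gamma$ is aperiodic, then $f$ is constant.*

*Proof.* Put $F=f(\Gamma)$ and $\eta=\eta(\delta,r)$. The compact flow $X$ has an invariant probability measure, so it has a regular point $x=(g,\Gamma')$. By (R2), choose $\varepsilon\le\varepsilon_F$ with $\overline d(\mathcal N_\varepsilon(x))<\eta/100$. By Lemma 2, the set $\mathcal N_\varepsilon(x)-\gamma$ is $\eta/2$-sparse for infinitely many $\gamma\in\Gamma'$. Choose $\gamma_1,\gamma_2$ among them as in (O1).

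Write $x=\lim x_{t_k}$. There are $p_k\in\Gamma$ with $p_k-t_k\to\gamma_1$, so $f(\cdot+p_k)\to g(\cdot+\gamma_1)$. For large $k$, the function $u=f(\cdot+p_k)$ is within $\varepsilon$ of both $g(\cdot+\gamma_1)$ and $g(\cdot+\gamma_2)$ on $[-L_0,L_0]$.

The set $\Sigma=\Gamma-p_k$ lies in $\Delta$ and satisfies (3) with the same constant as $\Gamma$. Also $u(\Sigma)\subset F$. Two applications of Lemma 4 give
$$u=g(\cdot+\gamma_1)=g(\cdot+\gamma_2).$$
So $f$ has period $\gamma_2-\gamma_1\in\Delta$. The last assertion follows from (O2). ∎

Remarks on Theorem 1:

- By (F2), it applies to $f\in\mathcal B_\Omega$ and any $\Gamma\subset T\mathbb Z$ with lower Beurling density above $\nu$. The case $\Gamma=T\mathbb Z$ is the Szegő–Helson theorem for a lowpass spectrum.
- Some arithmetic assumption on $\Gamma$ is needed. The function $\cos t+0.1\cos(t/\sqrt2)$ is not periodic. Yet it takes the values $0,\pm1/2$ on a separated set whose density is three times its Nyquist rate.

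### D. Counting the Hits

A bound on the fraction of errors still permits arbitrarily long bursts, so the correct samples need not form a sampling set. We therefore need a statement about upper density. In this subsection, $f\in\mathcal B_\Omega$ is real. We first show that a regular limit has few hits, relative to its own bandwidth, unless it is periodic.

**Lemma 5.** *Let $x=(g,\Gamma')$ be regular, and let $g$ have exponential type $\sigma$. If $d(x)>\sigma/\pi$, then $g$ has a nonzero period in $\Delta$.*

*Proof.* Choose $\delta>0$ and a rational $s$ with $(\sigma+2\delta)/\pi<s<d(x)$, and put $\eta=\eta(\delta,r)$. Since $s<1/r$, (R3) provides $M$ with
$$M/r-2\ge sM,\qquad b_M(x,s)/r<\eta/200.$$
Build $\Sigma$ block by block. If $[kM,(k+1)M)$ contains at least $sM$ hits, keep them. Otherwise, replace them by the points $kM+jr$ with $1\le j\le M/r-1$.

The set $\Sigma$ is $r$-separated and has at least $sM$ points in every block. By (F2), it samples $[-\sigma,\sigma]$ with margin $\delta$. Also $\overline d(\Sigma\setminus\Lambda(x))<\eta/200$.

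Choose $\varepsilon\le\varepsilon_F$ with $\overline d(\mathcal N_\varepsilon(x))<\eta/200$, and put $E=(\Sigma\setminus\Lambda(x))\cup\mathcal N_\varepsilon(x)$. By Lemma 2, $E-\gamma$ is $\eta/2$-sparse for infinitely many $\gamma\in\Gamma'$. Choose $\gamma_1,\gamma_2$ among them as in (O1). Apply Lemma 4 with $u=g(\cdot+\gamma_1)$, the set $\Sigma-\gamma_1$, and $\gamma=\gamma_2$. This gives $g(\cdot+\gamma_1)=g(\cdot+\gamma_2)$. ∎

On a uniform grid, periodic limits do occur. They are controlled by the following count.

**Lemma 6.** *A nonconstant $P(z)=\sum_{|k|\le m}c_kz^k$ with complex coefficients takes rational values at no more than $10m$ roots of unity.*

*Proof.* If $P(z)=Q(z^2)$, apply induction to $Q$. So assume $P(z)\not\equiv P(-z)$. We may also assume that there are more than $2m$ such roots of unity. By interpolation, the $c_k$ then lie in a cyclotomic field.

Replacing $P(z)$ by $P(\omega z)$, with $\omega$ a root of unity, does not change the count. Choose $\omega$ so that the coefficients lie in $\mathbb Q(\zeta_N)$ with $N$ minimal. Then $N$ is odd or divisible by $4$.

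Let $\zeta$ have order $n$, with $P(\zeta)\in\mathbb Q$, and put $N'=\operatorname{lcm}(N,n)$. Every automorphism $\alpha$ of $\mathbb Q(\zeta_{N'})$ gives $P^\alpha(\alpha\zeta)=P(\zeta)$, where $P^\alpha$ has coefficients $\alpha c_k$. If $4\mid N'$, then $\zeta_{N'}\mapsto-\zeta_{N'}$ is such an automorphism. Let $v$ denote the $2$-adic valuation.

*Case 1: $v(n)>\max(v(N),1)$.* The automorphism $\zeta_{N'}\mapsto-\zeta_{N'}$ fixes $\zeta_N$ and sends $\zeta$ to $-\zeta$. So $P(-\zeta)=P(\zeta)$. This equation has at most $2m$ solutions.

*Case 2: $N$ is odd and $v(n)\le1$.* Let $\alpha$ square all roots of unity of odd order. Its action on the coefficients does not depend on $\zeta$, and $P^\alpha(\pm\zeta^2)=P(\zeta)$. Neither equation is an identity, because the degree doubles on the left. Each has at most $4m$ solutions.

*Case 3: $4\mid N$ and $v(n)\le v(N)$.* The automorphism $\alpha:\zeta_{N'}\mapsto-\zeta_{N'}$ sends $\zeta_N$ to $-\zeta_N$, and $P^\alpha(\pm\zeta)=P(\zeta)$. Its fixed field in $\mathbb Q(\zeta_N)$ is $\mathbb Q(\zeta_{N/2})$. If either equation were an identity, $P(z)$ or $P(\zeta_Nz)$ would have coefficients in this field, contradicting minimality. So each has at most $2m$ solutions.

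The total is at most $10m$ for odd $N$, and at most $6m$ otherwise. ∎

**Theorem 2 (Density of Hits).** *Let $f\in\mathcal B_\Omega$ be real and nonconstant, and let $F\subset\mathbb R$ be finite. Then*
$$\overline d\big(\{t\in\Gamma:f(t)\in F\}\big)\le\kappa\,\nu\tag{7}$$
*holds*

- *with $\kappa=1$, if $\Gamma$ is an aperiodic clock;*
- *with $\kappa=5$, if $\Gamma$ is a uniform grid and $F\subset2\lambda\mathbb Z$.*

*Proof.* We compare the hits of $f$ with the complex zeros of $f'$.

*Step 1: Nonconstant limits.* Let $x=(g,\Gamma')$ be regular, with $g$ nonconstant of type $\sigma$. We claim that
$$d(x)\le\kappa\sigma/\pi.\tag{8}$$
By Lemma 5, we may assume that $g$ has a nonzero period in $\Delta$. For an aperiodic clock, (O2) gives $d(x)=0$.

For a grid, $\Gamma'=c+T\mathbb Z$ and the period is $qT$ for a positive integer $q$. Then $g(c+t)=2\lambda P(e^{2\pi it/qT})$, where $P$ has degree $m=\sigma qT/2\pi$. By Lemma 6, there are at most $10m$ hits per period. So $d(x)\le10m/qT=5\sigma/\pi$.

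*Step 2: A local inequality.* For $x=(g,\Gamma')\in X$, let $H_M(x)=\#(\Lambda(x)\cap[0,M])$. Let $Z_M(x)$ be the number of zeros of $g'$, with multiplicity, in the open rectangle
$$0<\operatorname{Re}z<M,\qquad|\operatorname{Im}z|<M.$$
Put $Z_M(x)=\infty$ if $g$ is constant. Fix $\beta>0$, and let $U_M$ be the interior in $X$ of the set where
$$H_M\le\kappa Z_M+\beta M.\tag{9}$$
We show that each regular $x$ lies in $U_M$ for all large $M$.

Suppose first that $g$ is nonconstant, of type $\sigma$. Applying (F3) to $g'$ gives $\liminf Z_M(x)/M\ge\sigma/\pi$. With (R1) and (8), this proves (9) at $x$ for large $M$. A limit of hits is a hit, and hits are separated, so $H_M\le H_M(x)$ near $x$. By Hurwitz's theorem, $Z_M\ge Z_M(x)$ near $x$. Thus $x\in U_M$.

Suppose next that $g$ is constant. For points of $X$ near $x$, the function varies by less than $\varepsilon_F$ on $[0,M]$. It therefore has the same value at all its hits there. Rolle's theorem gives $H_M\le Z_M+1$. So $x\in U_M$ whenever $M\ge1/\beta$.

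*Step 3: Averaging.* Choose $L_k\to\infty$ along which the upper density in (7) is attained. After passing to a subsequence, the distributions of $x_t$, with $t$ uniform in $[-L_k,L_k]$, converge weakly to an invariant measure $\mu$.

By Lemma 3 and Step 2, there is $M\ge r$ with $\mu(U_M)>1-\beta$. Since $U_M$ is open, for large $k$ inequality (9) holds at $x_t$ for all but a fraction $\beta$ of the $t\in[-L_k,L_k]$. For the remaining $t$, we use $H_M\le2M/r$.

Integrate over $t\in[-L,L]$, where $L=L_k$. Each hit of $f$ in $[-L+M,L]$ contributes $M$ to the integral of $H_M$. Each zero of $f'$ contributes at most $M$ to the integral of $Z_M$, and only zeros with $|z|\le L+2M$ contribute. By (F3), there are at most $2\nu L+o(L)$ of these. Dividing by $M$ gives
$$\#\{t\in\Gamma\cap[-L+M,L]:f(t)\in F\}\le2\kappa\nu L+2\beta L(1+2/r)+o(L).$$
Divide by $2L$, let $k\to\infty$, and then let $\beta\to0$. ∎

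## IV. Recovery Guarantees

### A. Error Correction

**Theorem 3 (The Error-Correcting Unlimited Sampling Theorem).** *Let $g,h\in\mathcal B_\Omega$ be real, let $0\le\rho<1/2$, and let $\Gamma$ be a clock of rate $D$.*

1. *Let $\Gamma$ be aperiodic and $(1-2\rho)D>\nu$. If $g$ and $h$ share a $\rho$-corrupted folded record, then $g-h$ is constant.*
2. *Let $\Gamma$ be aperiodic and $(1-2\rho)D>2\nu$. If $g$ and $h$ share a $\rho$-corrupted reflected record, then $g-h$ or $g+h$ is constant.*
3. *Let $\Gamma$ be uniform and $(1-2\rho)D>5\nu$. If $g$ and $h$ share a $\rho$-corrupted modulo record, then $g-h$ is a constant in $2\lambda\mathbb Z$.*

*On the clock (1), statements 1 and 2 fail whenever the strict inequalities are reversed. In statement 3, the constant $5$ cannot be replaced by any number below $4$.*

*Proof.* Let $\mathcal R,\mathcal R'$ be the two sets of levels. The samples that are correct for both signals have upper density at least $(1-2\rho)D$.

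In statements 1 and 3, $g-h\in\mathcal R-\mathcal R'$ at each of these samples, so Theorem 2 applies. In statement 2, each of them satisfies $g-h\in\mathcal R-\mathcal R'$ or $g+h\in\mathcal R+\mathcal R'$. If neither function were constant, Theorem 2 would bound their upper density by $2\nu$.

For the converses, enumerate $\Gamma$ as $(t_k)$ and let
$$\Gamma_0=\{t_k:\lfloor(k+1)(1-2\rho)\rfloor>\lfloor k(1-2\rho)\rfloor\}.$$
This set has uniform density $(1-2\rho)D$. Assign the remaining samples alternately to two sets, each of density $\rho D$. If the outputs for $g$ and $h$ agree on $\Gamma_0$, we obtain a common corrupted record by following $g$ on one set and $h$ on the other.

If $(1-2\rho)D<\nu$, the interpolation part of (F2) gives a real $u\in\mathcal B_\Omega$ that vanishes on $\Gamma_0$ and equals $1$ at one further point. Take $g=u$ and $h=0$. This example works with or without folding.

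If $(1-2\rho)D<2\nu$, split $\Gamma_0$ alternately into two halves. Take nonconstant real $u,w\in\mathcal B_\Omega$ vanishing on the respective halves, and set $g=(u+w)/2$ and $h=(w-u)/2$. Then $|\mathscr M_\lambda(g)|=|\mathscr M_\lambda(h)|$ on $\Gamma_0$, while $g-h=u$ and $g+h=w$.

Finally, on $T\mathbb Z$ take $g(t)=4\lambda\cos(2\pi t/12qT)$, with $q$ a positive integer, and $h=0$. Here $\nu=1/(6qT)$, and $g\in2\lambda\mathbb Z$ at eight grid points per period. These points have density $4\nu$. Using them as $\Gamma_0$ gives a common record with $(1-2\rho)D=4\nu$. ∎

Remarks on Theorem 3:

- No amplitude bound enters the sampling conditions. In statements 1 and 2, the two signals may even have been folded by different devices.
- The threshold in statement 2 matches the one for unsigned samples without any folding [18].
- For signals that decay at infinity, the theorem reduces to classical zero counting. Its content lies in signals that keep folding. This is also what makes the next result uniform over an amplitude ball, with no energy bound.

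### B. Stability to Small Noise

The following statement is applied to the difference of two signals that fit the same noisy modulo record.

**Corollary 1.** *Let $\Gamma$ and $\kappa$ be as in Theorem 2. Fix $A,\lambda,M$ and an integer $n$ with $n/M>\kappa\nu$. There are $\varepsilon_0,C>0$ with the following property. Let $f\in\mathcal B_\Omega$ be real with $\|f\|\le A$, and let $\varepsilon\le\varepsilon_0$. Suppose that every closed interval of length $M$ contains $n$ points $t\in\Gamma$ with $\operatorname{dist}(f(t),2\lambda\mathbb Z)\le\varepsilon$. Then $\|f-2\lambda k\|\le C\varepsilon$ for some integer $k$.*

*Proof.* We claim that, if $\varepsilon_0$ is small enough, then $\operatorname{dist}(f(t),2\lambda\mathbb Z)<\lambda/2$ for all real $t$. Otherwise, take counterexamples with $\varepsilon\to0$, translate the offending points to the origin, and pass to a limit $(f_\infty,\Gamma')$.

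The set $\Gamma'$ is a clock of the same kind. Every closed interval of length $M$ contains $n$ of its points at which $f_\infty\in2\lambda\mathbb Z$. By Theorem 2, $f_\infty$ is a constant in $2\lambda\mathbb Z$. This contradicts $\operatorname{dist}(f_\infty(0),2\lambda\mathbb Z)\ge\lambda/2$.

By continuity, the point $2\lambda k$ nearest to $f(t)$ is therefore the same for all $t$. So $|f-2\lambda k|\le\varepsilon$ at the given samples, and (F2) completes the proof. ∎

### C. Undersampling of Bandpass Signals

Let $S=[-\Omega_{\mathsf U},-\Omega_{\mathsf L}]\cup[\Omega_{\mathsf L},\Omega_{\mathsf U}]$ with $\Omega_{\mathsf L}>0$. Following the demodulation approach of [1], fix $T>0$ and a multiple $\Omega_0$ of $2\pi/T$ outside $[\Omega_{\mathsf L},\Omega_{\mathsf U}]$. The demodulated bandwidth is
$$W=\max\big(|\Omega_{\mathsf L}-\Omega_0|,\ |\Omega_{\mathsf U}-\Omega_0|\big).$$

**Corollary 2 (Error-Correcting Bandpass Sampling).** *A real $g\in\mathcal B_S$ is uniquely determined by either of the following.*

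1. *A $\rho$-corrupted modulo record on $T\mathbb Z$, provided that $(1-2\rho)/T>5W/\pi$.*
2. *A folded record on the two-gap clock $t_k=kT-b(k\theta-\lfloor k\theta\rfloor)$, with at most $\rho M$ errors among any $M$ consecutive samples. Here $(1-2\rho)/T>W/\pi$, and $b>0$ is small enough in terms of $S,T,\Omega_0,\rho,M$.*

*Proof.* Choose $\delta>0$ so that $[\Omega_{\mathsf L}-2\delta,\Omega_{\mathsf U}+2\delta]$ contains neither $0$ nor $\Omega_0$. Split $u\in\mathcal B_{S+[-2\delta,2\delta]}$ into its positive and negative bands, $u=u_++u_-$, and put
$$\tilde u(t)=u_+(t)e^{-i\Omega_0t}+u_-(t)e^{i\Omega_0t}.$$
Then $\tilde u\in\mathcal B_{W+2\delta}$ and $\tilde u=u$ on $T\mathbb Z$. The two summands have disjoint spectra that avoid $0$, so fixed integrable filters recover them from $\tilde u$. Hence $\|u\|\le C'\|\tilde u\|$, and $u=0$ whenever $\tilde u$ is constant.

For statement 1, let $u$ be the difference of two candidates. Then $\tilde u\in\mathcal B_W$ is real. It is constant by Theorem 2, so $u=0$.

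For statement 2, shrink $\delta$ so that $(1-2\rho)/T>(W+2\delta)/\pi$. Let $I$ index the samples that are correct for both candidates. It contains at least $(1-2\rho)M$ of any $M$ consecutive integers. By (F2) and Bernstein's inequality, every $u\in\mathcal B_{S+[-2\delta,2\delta]}$ satisfies
$$\|u\|\le C''\sup_{k\in I}|u(kT)|\le C''\sup_{k\in I}|u(t_k)|+C''b(\Omega_{\mathsf U}+2\delta)\|u\|,$$
with $C''$ independent of $I$. For small $b$, the aperiodic clock $\{t_k:k\in I\}$ therefore samples $S$ with margin $\delta$. By Theorem 1, the difference of the candidates is constant. It is zero because $0\notin S$. ∎

The sampling condition of [1] is $1/T\ge2\pi e\,W/\pi$, with no errors allowed. At that rate, statement 1 corrects any fraction $\rho\le0.35$ of errors. As $\Omega_0$ approaches a band edge, the quantity $W/\pi$ in statement 2 tends to the Landau rate $(\Omega_{\mathsf U}-\Omega_{\mathsf L})/\pi$. This is the lower limit for stable sampling even without folding [20].

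## V. Conclusions and Future Work

On a nearly uniform clock, folded samples of a bounded bandlimited signal correct as large a fraction of errors as unfolded samples do. This holds for every amplitude, and the folding levels need not be known. Reflecting folders cost exactly a factor of two in rate. Uniform modulo sampling costs at most a factor of five, and the loss is caused by periodic signals.

*Future Work:* Three questions remain open.

- Is there an efficient decoder at these thresholds? The compactness arguments also give no explicit value for $\varepsilon_0$ in Corollary 1.
- Is the best constant for the uniform grid equal to $4$? This would follow from replacing $10m$ by $8m$ in Lemma 6.
- Is there a single clock on which the sharp error threshold holds for all multiband spectra, with the Landau rate in place of $\nu$?

## Appendix

**Classical Results.** The lower and upper Beurling densities of a set are the limits, as $L\to\infty$, of the smallest and largest number of its points in an interval of length $L$, divided by $L$.

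**(F1) Paley–Wiener–Schwartz and Bernstein [15].** The space $\mathcal B_\Omega$ consists of the entire functions of exponential type at most $\Omega$ that are bounded on $\mathbb R$. They satisfy $|u(x+iy)|\le\|u\|e^{\Omega|y|}$ and $\|u'\|\le\Omega\|u\|$. Closed balls of $\mathcal B_S$ are compact under locally uniform convergence, and $\mathcal B_S\cdot\mathcal B_{S'}\subset\mathcal B_{S+S'}$.

**(F2) Beurling [14].** Let $\Sigma$ be $r$-separated.

- If its lower Beurling density exceeds $\Omega/\pi$, then $\|u\|\le C\sup_\Sigma|u|$ for all $u\in\mathcal B_\Omega$.
- If every closed interval of length $M$ contains $n$ points of $\Sigma$, with $n/M>\Omega/\pi$, then $C$ can be chosen to depend only on $\Omega,r,M,n$.
- If its upper Beurling density is less than $\Omega/\pi$, every bounded sequence on $\Sigma$ is interpolated by a function in $\mathcal B_\Omega$.

**(F3) Cartwright–Levinson [15].** Let $u\not\equiv0$ be entire of exponential type exactly $\sigma$, and real and bounded on $\mathbb R$. Then $u$ has $2\sigma R/\pi+o(R)$ zeros in $|z|<R$. Of these, $\sigma R/\pi+o(R)$ lie in the sector $|\arg z|<\pi/4$.

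**Frequently Used Symbols.**

| Symbol | Definition |
|---|---|
| $\nu$, $D$, $\rho$ | Nyquist rate, sampling rate, fraction of errors |
| $\Gamma$, $\Delta$ | Clock and its difference set |
| $G$, $r$ | Gap bound and separation constant |
| $X$ | Closure of the translates of $(f,\Gamma)$ |
| $\Lambda(x)$, $\mathcal N_\varepsilon(x)$ | Hits and near misses |
| $\zeta_N$ | $e^{2\pi i/N}$ |
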